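\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\HH}{\mathbb H}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\eps}{\epsilon}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\dH}{d_{\mathrm H}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Prob}{P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Oracle inequalities and contraction rates for sparse variational\\ Gaussian process regression with inducing points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the inducing variable approximation of Titsias (2009) with the true posterior in Gaussian process regression. For every bounded kernel and every design distribution we construct inducing points for which the $L^2$-risk of the variational posterior is at most a constant times that of the true posterior, for all sample sizes and all square integrable regression functions. Their expected number is at most $3/2$ times the effective dimension. We also strengthen the contraction theorem of Nieman, Szab\'o and van Zanten (2022) by removing its trace condition and weakening its norm condition. It follows that the concentration function inequality alone gives contraction at the rate $\eps_n$ with $3n\eps_n^2$ randomly pivoted inducing points. For Mat\'ern priors of any regularity we find the exact order of the number of inducing points needed for the minimax rate.
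\end{abstract}

\section{Introduction}\label{sec:intro}

Consider independent observations $(x_1,y_1),\dots,(x_n,y_n)$ from the regression model
\begin{equation}\label{eq:model}
y_i=f(x_i)+\varepsilon_i,\qquad i=1,\dots,n,
\end{equation}
in which the design points have law $G$ on $\X\subseteq\mathbb R^d$ and the errors are $\mathcal N(0,\sigma^2)$ variables independent of the design. A centred Gaussian process (GP) prior $\Pi$ on $f$, with covariance kernel $k$, leads to a Gaussian posterior that takes of the order $n^3$ operations to compute. The variational method of Titsias (2009) replaces it by a GP built from $m$ inducing variables, at a cost of the order $nm^2$. We ask how small $m$ can be without loss of statistical accuracy, when the data come from a fixed function $f_0$.

Nieman et al.\ (2022) gave a general sufficient condition. Let $D$ be the prior covariance matrix of $(f(x_1),\dots,f(x_n))$ given the inducing variables. Their Theorem 2 states that the variational posterior contracts in Hellinger distance at the rate $\eps_n$, provided that the concentration function inequality \eqref{eq:con} below holds and
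\begin{equation}\label{eq:old}
\E\|D\|\le C,\qquad \E\tr D\le Cn\eps_n^2 .
\end{equation}
They verify \eqref{eq:old} for inducing variables obtained from eigendecompositions. They leave open how many inducing \emph{points}, that is, variables of the form $f(z_j)$, are needed.

Later work on contraction has mostly kept to spectral constructions. Nieman et al.\ (2023) obtain rates, lower bounds and coverage for inducing variables built from the eigenfunctions of the kernel. Stankewitz and Szab\'o (2024) treat Lanczos and conjugate gradient approximations. Nieman and Szab\'o (2025) prove adaptive rates in $L^2(G)$ for spectral inducing variables, assuming bounds on the eigenfunctions and smoothness larger than $d$. For inducing points, Burt et al.\ (2020) bound the Kullback--Leibler (KL) divergence to the posterior, with the aim of making it vanish.

The variational mean is the Nystr\"om version of kernel ridge regression. For this estimator, Bach (2013), Alaoui and Mahoney (2015) and Musco and Musco (2017) compare the in-sample risk with that of the exact method, and Rudi et al.\ (2015) give random design rates under source conditions. These arguments control an operator norm. At best they use of the order $N_n\log N_n$ sampled points, where $N_n$ is the effective dimension defined in \eqref{eq:dims}. Epperly (2026) proves that the same number of steps of the randomly pivoted Cholesky algorithm controls $\|D\|$, and gives an example indicating that the logarithm is needed for this. Li et al.\ (2016) and Fanuel et al.\ (2021) bound the in-sample risk ratio for determinantal sampling through $\tr D$, which gives a growing factor when $m\asymp N_n$. Worst-case approximation without a logarithm is possible by sparsification methods that use the eigenfunctions (Dolbeault et al., 2023).

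We replace the operator norm of $D$ by the norm of its conditional second moment, $\|\E(D^2\mid\bs x)\|^{1/2}$, where the expectation is over the random choice of the inducing variables. This quantity still governs the statistical error, and it can be bounded without logarithmic oversampling. The results are the following.
\begin{enumerate}[label=(\roman*)]
\item The trace condition in \eqref{eq:old} can be dropped, and the norm condition can be weakened to boundedness in probability of $\|\E(D^2\mid\bs x)\|$. For bounded kernels this also gives rates in $L^2(G)$ (Theorem \ref{thm:main}).
\item If $k(x,x)\le\kappa^2$, then an explicit random set of design points, of expected size at most $\frac32N_n$, gives a variational posterior $\Psi$ with
\[
\E_0\int\|f-f_0\|_{2,G}^2\,d\Psi(f)\le 60\Big(1+\frac{\kappa^2}{\sigma^2}\Big)^4\,\E_0\int\|f-f_0\|_{2,G}^2\,d\Pi(f\mid\bs x,\bs y)
\]
for all $n$, all $G$ and all $f_0\in L^2(G)$ (Theorem \ref{thm:points}). Nothing is assumed about eigenvalues, eigenfunctions or smoothness.
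\item Under the concentration function inequality alone, $3n\eps_n^2$ steps of randomly pivoted Cholesky give the Hellinger rate $\eps_n$. The same holds after the points have been improved by maximising the evidence lower bound (Theorem \ref{thm:budget}).
\item For the Mat\'ern prior of any regularity $\alpha>0$, these inducing points give the minimax rate in $L^2(G)$ if and only if $m\gtrsim n^{d/(d+2\alpha)}$, and no inducing variables manage with fewer. For a rescaled squared exponential prior on the cube, in any dimension, the points of (ii) attain the minimax rate with no logarithmic factor in the rate or in their number.
\end{enumerate}

Sections \ref{sec:vb} and \ref{sec:post} collect facts on the variational and the true posterior. Section \ref{sec:main} contains the upper and lower bounds for general inducing variables. The inducing points are constructed in Section \ref{sec:points}, and three priors are worked out in Section \ref{sec:examples}. Two auxiliary estimates are proved in the appendices.

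\subsection{Notation}
We write $a_n\lesssim b_n$ if $a_n/b_n$ is bounded for large $n$, and $a_n\asymp b_n$ if also $b_n\lesssim a_n$. The norm of $L^2(G)$ is $\|\cdot\|_{2,G}$. An unmarked norm is the Euclidean or the operator norm, and $\preceq$ is the positive semidefinite order. For a square matrix $M$ we put $M_\sigma=M+\sigma^2I$. Bold letters are vectors indexed by the observations, for instance $\bs f_0=(f_0(x_1),\dots,f_0(x_n))^T$. The symbol $\E_0$, or simply $\E$, denotes expectation under \eqref{eq:model} with $f=f_0\in L^2(G)$, including any auxiliary randomisation.

\section{Variational posteriors from inducing variables}\label{sec:vb}

Throughout, $k$ is measurable, $\int k(x,x)\,dG(x)<\infty$, and the reproducing kernel Hilbert space $\HH$ of $k$ is separable. The variance $\sigma^2$ is fixed, while $k$ may depend on $n$. We call $k$ \emph{bounded} if $k(x,x)\le\kappa^2$ for all $x$, with $\kappa$ not depending on $n$, and then write
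\[
\rho=1+\kappa^2/\sigma^2 .
\]

Inducing variables $u_1,\dots,u_m$ are linear functionals of the prior process. The method depends on them only through the subspace $S\subseteq\HH$ spanned by the functions $x\mapsto\operatorname{cov}_\Pi(u_j,f(x))$. For inducing points $z_j$ these are the functions $k_{z_j}=k(z_j,\cdot)$. Let $P_S$ be the orthogonal projection onto $S$ and set
\[
q(x,x')=\langle P_Sk_x,P_Sk_{x'}\rangle_\HH,\qquad K=[k(x_i,x_j)],\qquad Q=[q(x_i,x_j)],\qquad D=K-Q .
\]
Then $0\preceq Q\preceq K$. With $\bs q_x=(q(x,x_i))_{i\le n}$, the variational posterior $\Psi$ is the GP with mean and covariance
\begin{equation}\label{eq:vb}
x\mapsto\bs q_x^TQ_\sigma^{-1}\bs y,\qquad (x,x')\mapsto k(x,x')-\bs q_x^TQ_\sigma^{-1}\bs q_{x'} .
\end{equation}
The choice $S=\HH$ gives the true posterior $\Pi_n=\Pi(\,\cdot\mid\bs x,\bs y)$. Moreover,
\begin{equation}\label{eq:kl}
\KL(\Psi\,\|\,\Pi_n)=\frac12\Big(\bs y^T(Q_\sigma^{-1}-K_\sigma^{-1})\bs y+\log\frac{\det Q_\sigma}{\det K_\sigma}+\frac{\tr D}{\sigma^2}\Big).
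\end{equation}
For these formulas see Titsias (2009), Matthews et al.\ (2016) and Section 2 of Nieman et al.\ (2022). Maximising the evidence lower bound (ELBO) over $S$ is the same as minimising \eqref{eq:kl}. Enlarging $S$ increases $Q$, and therefore decreases \eqref{eq:kl}, because $u\mapsto\log(\sigma^2+u)-u/\sigma^2$ is decreasing on $[0,\infty)$.

A \emph{rule} is a Markov kernel $\pi(\,\cdot\mid\bs x)$ from which a finite-dimensional $S$ is drawn, independently of the errors. We write $m=\dim S$ and measure the quality of a rule by
\begin{equation}\label{eq:eta}
\eta(\bs x)=\big\|\E(D^2\mid\bs x)\big\|^{1/2}.
\end{equation}
If $S$ is a function of the design, then $\eta(\bs x)=\|D\|$.

\section{Risk and contraction of the true posterior}\label{sec:post}

A random measure $\Psi$ \emph{contracts at the rate $\eps_n$} in a given metric if, for every $M_n\to\infty$, the expected mass it gives to the functions at distance at least $M_n\eps_n$ from $f_0$ tends to zero. We use the $L^2(G)$-distance and the weaker Hellinger distance,
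\[
\dH(f,f_0)^2=\int\big(1-e^{-(f-f_0)^2/(8\sigma^2)}\big)\,dG\le\frac{\|f-f_0\|_{2,G}^2}{8\sigma^2}.
\]
The \emph{risk} of $\Psi$ is
\[
R(\Psi,f_0)=\E_0\int\|f-f_0\|_{2,G}^2\,d\Psi(f).
\]
It accounts for both the error of the mean and the spread. By Markov's inequality, $\Psi$ contracts in $L^2(G)$ at the rate $\eps_n$ whenever the inner integral is $O_P(\eps_n^2)$.

The concentration function inequality of van der Vaart and van Zanten (2008) is
\begin{equation}\label{eq:con}
\inf_{h\in\HH:\,\|h-f_0\|_{2,G}\le\eps_n}\|h\|_\HH^2-\log\Pi(\|f\|_{2,G}\le\eps_n)\le n\eps_n^2 ,
\end{equation}
where it is understood that $\eps_n\to0$ and $n\eps_n^2\to\infty$. We use it through Lemma 1 of Nieman et al.\ (2022): if \eqref{eq:con} holds and $M_n\to\infty$, then for every $C>0$ there are events $\Omega_n$, with probability tending to one, such that
\begin{equation}\label{eq:tail}
\E_0\Pi_n\big(\dH(f,f_0)\ge M_n\eps_n\big)1_{\Omega_n}\lesssim e^{-Cn\eps_n^2}.
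\end{equation}

On $\HH$ define $T=\int k_x\otimes k_x\,dG(x)$ and $A=\sum_{i\le n}k_{x_i}\otimes k_{x_i}$. Then $\langle h,Th\rangle_\HH=\|h\|_{2,G}^2$ and $\E A=nT$. Apart from zeros, $A$ has the same eigenvalues as $K$, and $T$ has the same eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ as the prior covariance operator on $L^2(G)$. If $\phi\ge0$ is continuous and concave with $\phi(0)=0$, then Jensen's inequality, applied twice in an orthonormal eigenbasis $(\psi_j)$ of $T$, gives
\begin{equation}\label{eq:jensen}
\E\tr\phi(K)=\sum_j\E\langle\psi_j,\phi(A)\psi_j\rangle_\HH\le\sum_j\E\phi(\langle\psi_j,A\psi_j\rangle_\HH)\le\sum_j\phi(n\lambda_j).
\end{equation}
We put
\begin{equation}\label{eq:dims}
N_n=\sum_j\frac{n\lambda_j}{\sigma^2+n\lambda_j},\qquad L_n(t)=\sum_j\log(1+tn\lambda_j),
\end{equation}
\[
r_n^2=\inf_{h\in\HH}\Big\{\|f_0-h\|_{2,G}^2+\frac{\sigma^2}{n}\|h\|_\HH^2\Big\}+\frac{\sigma^2N_n}{n}.
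\]

\begin{lemma}\label{lem:post}
\begin{enumerate}[label=(\alph*)]
\item If \eqref{eq:con} holds, then $L_n(t)\le(2+t)n\eps_n^2$ for all $t>0$, and $r_n^2\le(2+3\sigma^2)\eps_n^2$.
\item If $k$ is bounded, then $R(\Pi_n,f_0)\le2\rho^2r_n^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Karhunen--Lo\`eve expansion and \eqref{eq:con},
\[
e^{-L_n(t)/2}=\int e^{-tn\|f\|_{2,G}^2/2}\,d\Pi(f)\ge e^{-tn\eps_n^2/2}e^{-n\eps_n^2}.
\]
Since $N_n\le L_n(\sigma^{-2})$ and the infimum in $r_n^2$ is at most $(1+\sigma^2)\eps_n^2$, this proves (a). Part (b) is proved after Lemma \ref{lem:loo}.
\end{proof}

Part (b) is essentially the ridge regression bound of Mourtada and Rosasco (2022), read as a statement on the posterior. Rosa (2025) obtains $L^2(G)$-rates for the true posterior by another route, for Sobolev-type kernels and bounded $f_0$ of any positive smoothness.

\section{Main results}\label{sec:main}

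\subsection{Contraction and an oracle inequality}

Our first theorem makes a single assumption on the inducing variables. Its $L^2$-part involves numbers $\tau_n\ge2\sigma^2$ such that
\begin{equation}\label{eq:tau}
32\log n\,\sup_{x}h(x)^2\le n\|h\|_{2,G}^2+\tau_n\|h\|_\HH^2\qquad\text{for all }h\in\HH .
\end{equation}
For a bounded kernel one can always take $\tau_n=2\sigma^2+32\kappa^2\log n$. For the Mat\'ern and series priors of Section \ref{sec:examples} one can take $\tau_n$ bounded.

\begin{theorem}\label{thm:main}
Let the inducing variables be drawn from rules with $\eta(\bs x)=O_P(1)$.
\begin{enumerate}[label=(\alph*)]
\item If \eqref{eq:con} holds, then $\Psi$ contracts around $f_0$ at the rate $\eps_n$ in Hellinger distance.
\item If $k$ is bounded and \eqref{eq:tau} holds, then $\int\|f-f_0\|_{2,G}^2\,d\Psi=O_P\big(\tau_nR(\Pi_n,f_0)\big)$.
\item If $k$ is bounded and $S$ is non-random, then $\int\|f-f_0\|_{2,G}^2\,d\Psi=O_P\big(R(\Pi_n,f_0)\big)$.
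\end{enumerate}
Parts (a) and (b) also hold for every random probability measure $\Psi'$ that satisfies $\KL(\Psi'\,\|\,\Pi_n)\le\KL(\Psi\,\|\,\Pi_n)$ with probability tending to one.
\end{theorem}

In Nieman et al.\ (2022) the inducing variables are functions of the design, so the first condition in \eqref{eq:old} implies $\eta(\bs x)=O_P(1)$. Thus (a) contains their theorem, without the trace condition. By Lemma \ref{lem:post}, under \eqref{eq:con} parts (b) and (c) give the $L^2(G)$-rates $\sqrt{\tau_n}\,\eps_n$ and $\eps_n$.

The proofs use the squared bias and the spread of $\Psi$ at the design points. By \eqref{eq:vb} these are
\[
B(Q)=\sigma^4\|Q_\sigma^{-1}\bs f_0\|^2,\qquad V(Q)=\tr\big(K-Q+\sigma^2QQ_\sigma^{-1}\big).
\]
We write $F=B+V$. We have $B(K)\le\sigma^2\bs f_0^TK_\sigma^{-1}\bs f_0=\min_{h\in\HH}\{\|\bs f_0-\bs h\|^2+\sigma^2\|h\|_\HH^2\}$, and $\E V(K)\le\sigma^2N_n$ by \eqref{eq:jensen}. Hence
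\begin{equation}\label{eq:FK}
\E F(K)\le nr_n^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Psi'$ be as in the statement, which includes $\Psi'=\Psi$. Lemma \ref{lem:fixed} below and Markov's inequality, applied first conditionally on $\bs x$, give
\begin{equation}\label{eq:klop}
\KL(\Psi'\,\|\,\Pi_n)=O_P\big(\E F(K)\big).
\end{equation}

(a) By \eqref{eq:FK} and Lemma \ref{lem:post}(a), the divergence is $O_P(n\eps_n^2)$. Let $\mathcal F_n=\{f:\dH(f,f_0)\ge M_n\eps_n\}$. Since $C$ in \eqref{eq:tail} is arbitrary, $-\log\Pi_n(\mathcal F_n)/(n\eps_n^2)\to\infty$ in probability. The data processing inequality for the partition $\{\mathcal F_n,\mathcal F_n^c\}$ gives
\[
\Psi'(\mathcal F_n)\le\frac{\KL(\Psi'\,\|\,\Pi_n)+\log2}{-\log\Pi_n(\mathcal F_n)} .
\]
So $\Psi'(\mathcal F_n)\to0$ in probability, and hence in mean. This way of transferring a rate follows Ray and Szab\'o (2022) and Nieman et al.\ (2022).

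(b) Let $\hat f$ and $\Sigma$ be the mean and the covariance operator of $\Pi_n$ on $L^2(G)$. The posterior covariance function equals $\sigma^2\langle k_x,(A+\sigma^2I)^{-1}k_{x'}\rangle_\HH$, so
\[
\|\Sigma\|=\sigma^2\big\|(A+\sigma^2I)^{-1/2}T(A+\sigma^2I)^{-1/2}\big\| .
\]
By Lemma \ref{lem:bernstein} in Appendix \ref{app:bernstein}, with probability tending to one $nT\preceq2A+\tau_nI\preceq(\tau_n/\sigma^2)(A+\sigma^2I)$, and then $\|\Sigma\|\le\tau_n/n$. On this event, for $s=n/(4\tau_n)$,
\[
\log\int e^{s\|f-\hat f\|_{2,G}^2}\,d\Pi_n=-\tfrac12\tr\log(I-2s\Sigma)\le2s\tr\Sigma .
\]
The Donsker--Varadhan inequality gives $\int\|f-\hat f\|_{2,G}^2\,d\Psi'\le s^{-1}\KL(\Psi'\,\|\,\Pi_n)+2\tr\Sigma$. Consequently
\[
\int\|f-f_0\|_{2,G}^2\,d\Psi'\le\frac{8\tau_n}{n}\KL(\Psi'\,\|\,\Pi_n)+4\int\|f-f_0\|_{2,G}^2\,d\Pi_n .
\]
Now use \eqref{eq:klop} and the bound $\E F(K)\le\rho(n+1)R(\Pi_n,f_0)$, which follows from Lemma \ref{lem:loo}.

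Part (c) is proved together with the next theorem.
\end{proof}

To compare risks at a fixed sample size, without the factor $\tau_n$, we need the rule to be insensitive to one extra design point. Write $\bs x^+=(x_1,\dots,x_n,z)$, where $z$ is an independent draw from $G$. A superscript $+$ marks objects formed from $\bs x^+$ with the same kernel. We call a rule $\pi$ \emph{$(\theta,\bar\eta)$-stable} if there is a rule $\pi^+$ for $n+1$ points, invariant under permutations of these points, such that
\begin{equation}\label{eq:stable}
\pi(\,\cdot\mid\bs x)\le\theta\,\pi^+(\,\cdot\mid\bs x^+)\qquad\text{and}\qquad\eta^+(\bs x^+)\le\bar\eta\qquad\text{for all }\bs x^+ .
\end{equation}
Here $\eta^+$ is the quantity \eqref{eq:eta} for $\pi^+$.

\begin{theorem}\label{thm:oracle}
If $k$ is bounded and the rule is $(\theta,\bar\eta)$-stable, then for every $f_0\in L^2(G)$,
\[
R(\Psi,f_0)\le2\theta\rho^2\Big(1+\frac{\bar\eta}{\sigma^2}\Big)^2R(\Pi_n,f_0).
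\]
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:oracle} and \ref{thm:main}(c)]
Define
\[
\ell_S(z)=\E_0\Big(\int(f(z)-f_0(z))^2\,d\Psi(f)\Bigm|\bs x,z,S\Big),
\]
so that $R(\Psi,f_0)=\E\ell_S(z)$. Split $F(Q)=\sum_iF_i(Q)$ into the contributions of the design points,
\[
F_i(Q)=\sigma^4(Q_\sigma^{-1}\bs f_0)_i^2+\big(D+\sigma^2QQ_\sigma^{-1}\big)_{ii}\ge0 .
\]
Let $\E^+$ denote expectation when $S$ is drawn from $\pi^+(\,\cdot\mid\bs x^+)$. Lemma \ref{lem:loo}, the domination in \eqref{eq:stable} and the symmetry of $\pi^+$ give, in this order,
\[
R(\Psi,f_0)\le2\rho^2\E F_{n+1}(Q^+)\le2\theta\rho^2\E^+F_{n+1}(Q^+)=\frac{2\theta\rho^2}{n+1}\E^+F(Q^+).
\]
By Lemma \ref{lem:fixed} for $n+1$ points, $\E^+F(Q^+)\le(1+\bar\eta/\sigma^2)^2\E F(K^+)$. By \eqref{eq:sandwich}, $\E F(K^+)\le(n+1)R(\Pi_n,f_0)$. This proves Theorem \ref{thm:oracle}.

Now let $S$ be non-random. Since $\|D\|=\|(I-P_S)A(I-P_S)\|$, we have $\|D^+\|\le\|D\|+\kappa^2$. So the event $\{\|D\|\le M\}$ is contained in $\{\|D^+\|\le M+\kappa^2\}$, which is symmetric in $\bs x^+$. Inserting the indicators of these events in the argument above yields
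\[
\E_0\Big(1_{\|D\|\le M}\int\|f-f_0\|_{2,G}^2\,d\Psi\Big)\le2\rho^2\Big(\rho+\frac M{\sigma^2}\Big)^2R(\Pi_n,f_0).
\]
As $\|D\|=\eta(\bs x)=O_P(1)$, Theorem \ref{thm:main}(c) follows.
\end{proof}

The next lemma explains why the second moment of $D$ suffices. In the bias, $D$ is applied only to a vector that does not depend on $S$.

\begin{lemma}\label{lem:fixed}
For every rule, every design and every $f_0$, with $\gamma=1+\eta(\bs x)/\sigma^2$,
\[
\E\big(F(Q)\mid\bs x\big)\le\gamma^2F(K),\qquad \E_0\big(\KL(\Psi\,\|\,\Pi_n)\mid\bs x\big)\le\frac{\gamma^2}{\sigma^2}F(K).
\]
\end{lemma}

\begin{proof}
All expectations are conditional on $\bs x$, and $\eta=\eta(\bs x)$. For a fixed vector $v$ we have $\E\|Dv\|^2\le\eta^2\|v\|^2$. By Cauchy--Schwarz, also $\E D\preceq\eta I$.

Put $w=K_\sigma^{-1}\bs f_0$. From $K_\sigma=Q_\sigma+D$ we get $Q_\sigma^{-1}\bs f_0=w+Q_\sigma^{-1}Dw$. Since $\|Q_\sigma^{-1}\|\le\sigma^{-2}$, Minkowski's inequality gives $\E B(Q)\le\gamma^2B(K)$.

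Two applications of the resolvent identity give
\begin{equation}\label{eq:resolvent}
\Delta:=Q_\sigma^{-1}-K_\sigma^{-1}=K_\sigma^{-1}\big(D+DQ_\sigma^{-1}D\big)K_\sigma^{-1}.
\end{equation}
Using $\sigma^2QQ_\sigma^{-1}=\sigma^2I-\sigma^4Q_\sigma^{-1}$, we obtain
\[
V(Q)-V(K)=\tr D-\sigma^4\tr\Delta\le\tr\big(D(I-\sigma^4K_\sigma^{-2})\big).
\]
As $0\preceq I-\sigma^4K_\sigma^{-2}\preceq2KK_\sigma^{-1}$, the right side has expectation at most $2\eta V(K)/\sigma^2$. Thus $\E V(Q)\le(2\gamma-1)V(K)\le\gamma^2V(K)$, which proves the first claim.

The logarithm in \eqref{eq:kl} is not positive. Integrating out the errors therefore gives
\[
2\E_0\KL(\Psi\,\|\,\Pi_n)\le\E\big(\bs f_0^T\Delta\bs f_0+\sigma^2\tr\Delta+\sigma^{-2}\tr D\big).
\]
By \eqref{eq:resolvent}, the first term has expectation at most $(\eta+\eta^2/\sigma^2)\|w\|^2\le\gamma^2B(K)/\sigma^2$. The second term is at most $\tr(I-\sigma^2K_\sigma^{-1})=V(K)/\sigma^2$. For the third, $\E\tr D\le\E V(Q)\le(2\gamma-1)V(K)$. The sum is at most $2\gamma^2F(K)/\sigma^2$.
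\end{proof}

The passage from the design points to a new point is a leave-one-out argument of the kind used by Mourtada and Rosasco (2022). We need it in both directions and for every subspace $S$.

\begin{lemma}\label{lem:loo}
Let $k$ be bounded. For all $\bs x^+$ and every closed subspace $S\subseteq\HH$,
\[
F_{n+1}(Q^+)\le\ell_S(z)\le2\rho^2F_{n+1}(Q^+),\qquad F(K)\le\rho F(K^+).
\]
In particular,
\begin{equation}\label{eq:sandwich}
\frac{\E F(K^+)}{n+1}\le R(\Pi_n,f_0)\le2\rho^2\,\frac{\E F(K^+)}{n+1}.
\end{equation}
\end{lemma}

\begin{proof}
Set
\[
c=Q_\sigma^{-1}\bs q_z,\qquad g=f_0(z)-c^T\bs f_0,\qquad a=q(z,z)-c^T\bs q_z,\qquad\delta=k(z,z)-q(z,z).
\]
Expanding the square shows that $a=\|P_S(k_z-\sum_ic_ik_{x_i})\|_\HH^2+\sigma^2\|c\|^2$. Hence $\sigma^2\|c\|^2\le a\le\kappa^2$. By \eqref{eq:vb},
\[
\ell_S(z)=g^2+\sigma^2\|c\|^2+\delta+a .
\]
By block inversion, the last row of $(Q_\sigma^+)^{-1}$ is $(-c^T,1)/(\sigma^2+a)$. Therefore
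\[
F_{n+1}(Q^+)=\frac{g^2}{(1+a/\sigma^2)^2}+\delta+\frac{a}{1+a/\sigma^2}.
\]
Since $1\le1+a/\sigma^2\le\rho$, the bounds on $\ell_S(z)$ follow. Taking $S=\HH$ and using exchangeability gives \eqref{eq:sandwich}.

For the remaining inequality take $S=\HH$, $w=K_\sigma^{-1}\bs f_0$ and $w^+=(K_\sigma^+)^{-1}\bs f_0^+$. The first $n$ rows of $K_\sigma^+w^+=\bs f_0^+$ give $w=(w_i^+)_{i\le n}+w_{n+1}^+c$. So $\|w\|^2\le(1+\|c\|^2)\|w^+\|^2\le\rho\|w^+\|^2$. Finally, $V(K)\le V(K^+)$ by eigenvalue interlacing.
\end{proof}

Lemma \ref{lem:post}(b) follows from \eqref{eq:sandwich} and from \eqref{eq:FK} for $n+1$ points, because for a fixed kernel $r_n$ is non-increasing in $n$.

\subsection{Lower bounds}

Nieman et al.\ (2023) showed that too few eigenfunction inducing variables give suboptimal rates. The following bounds hold for all inducing variables. In the first one they may even depend on $\bs y$ and on $f_0$.

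\begin{proposition}\label{prop:lower}
\begin{enumerate}[label=(\alph*)]
\item Let $k$ be bounded and $\dim S\le m$. For all data, all $f_0$ and all $\eps>0$,
\[
\Psi\big(\dH(f,f_0)<\eps\big)\le8\sigma\sqrt\rho\;\eps\,\Big(\sum_{j>m}\lambda_j\Big)^{-1/2}.
\]
Hence contraction at the rate $\eps_n$ with at most $m_n$ inducing variables requires $\sum_{j>m_n}\lambda_j\lesssim\eps_n^2$.
\item For every prior, every rule and all orthonormal $g_1,\dots,g_p\in L^2(G)$, there is an index $j$ such that $R(\Psi,ag_j)\ge a^2(1-\E m/p)$ for all $a>0$.
\item If $k$ is bounded and a rule satisfies $R(\Psi,f_0)\le C\,R(\Pi_n,f_0)$ for all $f_0$, then
\[
\E m\ge\tfrac12\#\{j:n\lambda_j\ge4C\rho^2\sigma^2\}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The variance $v(x)$ of $f(x)$ under $\Psi$ lies between $k(x,x)-q(x,x)$ and $\kappa^2$. By Ky Fan's inequality,
\[
\bar v:=\int v\,dG\ge\tr T-\tr(P_ST)\ge\sum_{j>m}\lambda_j .
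\]
We may assume that $\bar v>0$ and that $\delta:=4\sigma\sqrt\rho\,\eps/\sqrt{\bar v}$ is at most $1$. Where $v(x)>0$, the bound on the normal density gives $\Psi(|f(x)-f_0(x)|\le\delta\sqrt{v(x)})\le\delta$. By Fubini's theorem and Markov's inequality, with $\Psi$-probability at least $1-2\delta$ the set $\{x:|f(x)-f_0(x)|>\delta\sqrt{v(x)}\}$ carries at least half of the measure $v\,dG$. In that case $1-e^{-u}\ge u/(1+u)$ gives $\dH(f,f_0)^2\ge\delta^2\bar v/(16\sigma^2\rho)=\eps^2$. This proves the inequality. If $\eps_n^{-2}\sum_{j>m_n}\lambda_j\to\infty$ along a subsequence, apply it with $\eps=M_n\eps_n$ and $M_n\to\infty$ slowly to rule out contraction.

(b) The variational mean lies in $S$, and the law of $S$ does not depend on $f_0$. So $R(\Psi,ag_j)\ge a^2\E\dist(g_j,S)^2$, with the distance taken in $L^2(G)$. By Bessel's inequality, $\sum_j\dist(g_j,S)^2\ge p-m$.

(c) Apply (b) to the $L^2(G)$-normalised eigenfunctions with $n\lambda_j\ge4C\rho^2\sigma^2$. They satisfy $\|g_j\|_\HH^2=1/\lambda_j$. Lemma \ref{lem:post}(b) gives $C\,R(\Pi_n,ag_j)\le a^2/2+2C\rho^2\sigma^2N_n/n$. Letting $a\to\infty$ shows that $1-\E m/p\le1/2$.
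\end{proof}

\section{Inducing points from random pivoting}\label{sec:points}

For $J\subseteq\{1,\dots,n\}$ let $K_J$ be the corresponding principal submatrix of $K$, and let $D_J$ be the matrix $D$ for the inducing points $(x_i)_{i\in J}$. Thus $D_\emptyset=K$, and if $(D_J)_{ii}>0$, then
\begin{equation}\label{eq:chol}
D_{J\cup\{i\}}=D_J-\frac{D_Je_ie_i^TD_J}{(D_J)_{ii}},
\end{equation}
where $e_i$ is the $i$th unit vector. \emph{Randomly pivoted Cholesky} (Chen et al., 2025) starts from $J=\emptyset$ and repeatedly adds an index $i$ with probability $(D_J)_{ii}/\tr D_J$, stopping if $D_J=0$. Its first $m$ steps take $O(nm)$ kernel evaluations and $O(nm^2)$ operations, the same order as the variational posterior itself.

We run the algorithm in continuous time. Given $\bs x$, the \emph{pivoting process} $(J_s)_{s\ge0}$ is the Markov chain that jumps from $J$ to $J\cup\{i\}$ at rate $(D_J)_{ii}$. Its jump chain is the algorithm above. A path on $[0,u]$ that adds $i_1,\dots,i_p$ at the times $s_1<\dots<s_p$ has density
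\begin{equation}\label{eq:path}
\prod_{l=1}^p\big(D_{J_0\cup\{i_1,\dots,i_{l-1}\}}\big)_{i_li_l}\cdot\exp\Big(-\int_0^u\tr D_{J_s}\,ds\Big)
\end{equation}
with respect to $ds_1\cdots ds_p$.

\subsection{Stopping at a random time}

For $t>0$ we define two rules. Each first draws an initial set $J$:
\begin{itemize}
\item[--] rule $\mathsf P(t)$ runs the pivoting process from $\emptyset$ for time $t$;
\item[--] rule $\mathsf D(t)$ draws $J$ from the determinantal law $\Prob(J\mid\bs x)=t^{|J|}\det K_J/\det(I+tK)$.
\end{itemize}
Both then run the pivoting process from $J$ for an independent time that is uniform on $[0,t]$, and use the final set as inducing points. Neither rule uses $G$ or $\bs y$.

\begin{lemma}\label{lem:pivot}
Both rules satisfy $\eta(\bs x)\le1/t$ for every design. Furthermore,
\[
\E m\le\frac32L_n(t)\quad\text{for }\mathsf P(t),\qquad\E m\le\frac32\sum_j\frac{tn\lambda_j}{1+tn\lambda_j}\quad\text{for }\mathsf D(t).
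\]
If $k$ is bounded, then both rules are $(e^{2t\kappa^2},1/t)$-stable.
\end{lemma}

\begin{proof}
We condition on $\bs x$. Let $\bar D_s=\E D_{J_s}$, for any initial law. A column of $D_J$ vanishes if its diagonal entry does. So \eqref{eq:chol} and the forward equation give
\begin{equation}\label{eq:ode}
\frac{d}{ds}\bar D_s=-\E\sum_iD_{J_s}e_ie_i^TD_{J_s}=-\E D_{J_s}^2 .
\end{equation}
This is the continuous-time form of the one-step identity of Chen et al.\ (2025).

\emph{The initial set.} We claim that for both rules
\begin{equation}\label{eq:first}
\E D_J\preceq K(I+tK)^{-1}.
\end{equation}
Start the process from $\emptyset$. Since $0\preceq D_J\preceq K$, we may restrict all matrices to the range of $K$. There $\bar D_s\succeq e^{-s\tr K}K$ is invertible. By \eqref{eq:ode} and $\E D_{J_s}^2\succeq\bar D_s^2$,
\[
\frac{d}{ds}\bar D_s^{-1}=\bar D_s^{-1}\big(\E D_{J_s}^2\big)\bar D_s^{-1}\succeq I .
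\]
Hence $\bar D_s\preceq K(I+sK)^{-1}$, which is \eqref{eq:first} for $\mathsf P(t)$. It also gives $\E|J|=\int_0^t\tr\bar D_s\,ds\le\log\det(I+tK)$.

For $\mathsf D(t)$, \eqref{eq:first} is a known equality (Derezi\'nski et al., 2020; Fanuel et al., 2021). To see it, note that $\det K_J\cdot v^TD_Jv$ is the Gram determinant of $(k_{x_i})_{i\in J}$ together with $\sum_iv_ik_{x_i}$. Expansion in principal minors then gives
\[
\sum_Jt^{|J|}\det K_J\cdot v^TD_Jv=\det\begin{pmatrix}I+tK&\sqrt t\,Kv\\ \sqrt t\,v^TK&v^TKv\end{pmatrix}=\det(I+tK)\cdot v^TK(I+tK)^{-1}v .
\]
Here $\E|J|=t\frac{d}{dt}\log\det(I+tK)=\tr\big(tK(I+tK)^{-1}\big)$.

\emph{The second phase.} Now start the process from $J_0=J$. By \eqref{eq:ode} and \eqref{eq:first}, the final matrix $D$ satisfies
\[
\E D^2=\frac1t\int_0^t\E D_{J_s}^2\,ds=\frac{\bar D_0-\bar D_t}{t}\preceq\frac1tK(I+tK)^{-1}\preceq\frac1{t^2}I .
\]
The jump rate $\tr D_{J_s}$ does not increase, so the expected number of points added is at most $\frac t2\tr\bar D_0\le\frac12\tr\big(tK(I+tK)^{-1}\big)$. The bounds on $\E m$ follow from $u/(1+u)\le\log(1+u)$ and \eqref{eq:jensen}.

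\emph{Stability.} Let $\pi^+$ be the same rule applied to $\bs x^+$. It is permutation invariant and has $\eta^+\le1/t$. For $J\subseteq\{1,\dots,n\}$ the matrix $D_J$ is the upper left block of $D_J^+$, and $\tr D_J^+\le\tr D_J+\kappa^2$. So, for a path that avoids the index $n+1$, the density \eqref{eq:path} under $\bs x^+$ is at least $e^{-u\kappa^2}$ times the density under $\bs x$. For the determinantal law, taking a Schur complement gives $\det(I+tK^+)\le(1+t\kappa^2)\det(I+tK)$. Thus each of the two phases loses at most a factor $e^{t\kappa^2}$.
\end{proof}

\begin{theorem}\label{thm:points}
Let $k$ be bounded and use the rule $\mathsf D(t)$ with $t=1/(\sigma^2+\kappa^2)$. Then $\E m\le\frac32N_n$, and for every $n$, every $G$ and every $f_0\in L^2(G)$,
\[
R(\Psi,f_0)\le60\rho^4\,R(\Pi_n,f_0).
\]
The same inequality holds for the rule $\mathsf P(t)$, with $\E m\le\frac32L_n(\sigma^{-2})$. In particular, under \eqref{eq:con} both rules have $\E m\lesssim n\eps_n^2$ and $R(\Psi,f_0)\lesssim\eps_n^2$.
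\end{theorem}

\begin{proof}
By Lemma \ref{lem:pivot} the rules are $(e^2,\rho\sigma^2)$-stable. The constant in Theorem \ref{thm:oracle} is then $2e^2\rho^2(1+\rho)^2\le60\rho^4$. The bounds on $\E m$ use $t\le\sigma^{-2}$. The last statement follows from Lemma \ref{lem:post}.
\end{proof}

If $\lambda_j\asymp j^{-p}$ with $p>1$, then $N_n\asymp L_n(\sigma^{-2})\asymp n^{1/p}$. By Proposition \ref{prop:lower}(c), no rule of a smaller order satisfies such an oracle inequality. In this case $\mathsf P(t)$, which costs $O(nm^2)$, is already of optimal size. The determinantal start is more expensive to sample, and it gives a better bound on $\E m$ when the eigenvalues decay quickly.

\begin{remark}
The second phase of $\mathsf D(t)$ cannot be omitted. Take $k\equiv1$ and $f_0\equiv a$. The determinantal set is empty with probability $1/(1+tn)$, so on its own it has risk at least $a^2/(1+tn)$. The true posterior has risk $a^2\sigma^4/(n+\sigma^2)^2+O(1/n)$. For large $a$ the ratio is at least of the order $n$.
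\end{remark}

\begin{remark}
For the in-sample loss $\sum_i(f(x_i)-f_0(x_i))^2$ the constant can be taken close to one, also for unbounded kernels. Given $\bs x$ and $S$, the risk for this loss is $F(Q)+\sigma^2\tr\big((QQ_\sigma^{-1})^2\big)$, and the last term increases with $Q$. Let $0<\delta\le1$. By Lemmas \ref{lem:fixed} and \ref{lem:pivot}, the rule $\mathsf D(1/(\delta\sigma^2))$ has at most $(1+\delta)^2$ times the in-sample risk of the true posterior, with $\E m\le3N_n/(2\delta)$.
\end{remark}

\subsection{Stopping after a fixed number of steps}

In practice $m$ is often fixed in advance, and the locations are then tuned by maximising the ELBO. The next theorem covers this procedure.

\begin{theorem}\label{thm:budget}
Suppose that $m_n-L_n(t)\to\infty$ for some fixed $t>0$. Take the inducing points given by $m_n$ steps of randomly pivoted Cholesky, or any inducing variables, possibly depending on $\bs y$, whose ELBO is at least as large. Then the statements (a) and (b) of Theorem \ref{thm:main} hold. In particular, if \eqref{eq:con} holds and
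\[
m_n\ge3n\eps_n^2,
\]
then the variational posterior contracts at the rate $\eps_n$ in Hellinger distance.
\end{theorem}

\begin{proof}
Realise the algorithm as the jump chain of the pivoting process started from $\emptyset$, and put $u=t/e$. The product in \eqref{eq:path} is a product of Cholesky pivots, so it equals $\det K_{\{i_1,\dots,i_p\}}$. This identity is also the basis of the analyses of Deshpande and Vempala (2006), Epperly (2026) and Divan and Gilles (2026). Bound the exponential by one, integrate over the times and sum over the $p!$ orderings. This gives $\Prob(J_u=J\mid\bs x)\le u^{|J|}\det K_J$.

Expand $k(x,x')=\sum_j\psi_j(x)\psi_j(x')$ in the eigenbasis of $T$. The Cauchy--Binet formula and the orthogonality of the $\psi_j$ in $L^2(G)$ give $\E\det K_J=p!\sum_{j_1<\dots<j_p}\lambda_{j_1}\cdots\lambda_{j_p}$ for a fixed set $J$ of size $p$. As $\binom np p!\le n^p$,
\[
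\E e^{|J_u|}\le\sum_Jt^{|J|}\E\det K_J\le\prod_j(1+tn\lambda_j)=e^{L_n(t)} .
\]
Hence $\Prob(|J_u|>m_n)\le e^{L_n(t)-m_n}\to0$.

Let $U$ be independent and uniform on $[u/2,u]$. Then $J_U$ follows the rule $\mathsf P(u/2)$, for which $\eta\le2/u$. If $|J_u|\le m_n$, the first $m_n$ pivots contain $J_U$, so their divergence \eqref{eq:kl} is no larger than that of $J_U$. The last sentence of Theorem \ref{thm:main} now applies. Under \eqref{eq:con}, Lemma \ref{lem:post}(a) gives $L_n(1/2)\le\frac52n\eps_n^2$, so $m_n\ge3n\eps_n^2$ suffices.
\end{proof}

\section{Examples}\label{sec:examples}

In this section $\X=[0,1]^d$, and $G$ has a Lebesgue density bounded away from zero and infinity. For $\alpha>0$ the Sobolev space $H^\alpha$ consists of the restrictions to $\X$ of the functions $g$ on $\mathbb R^d$ with $\int(1+\|\omega\|^2)^\alpha|\hat g(\omega)|^2\,d\omega<\infty$, and carries the quotient norm. We put
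\[
W_n=n^{1/(d+2\alpha)},\qquad\eps_n=W_n^{-\alpha}=n^{-\alpha/(d+2\alpha)} .
\]
Thus $\eps_n$ is the minimax rate over balls of $H^\alpha$, and $n\eps_n^2=W_n^d$. We use the standard fact that the trigonometric polynomials of degree at most $p\ge1$ in each variable form a space of dimension $(2p+1)^d$ on which
\begin{equation}\label{eq:trig}
\|h\|_{H^s}\lesssim p^s\|h\|_{2,G}.
\end{equation}

\subsection{Mat\'ern kernel}

The Mat\'ern kernel of regularity $\alpha$ has a spectral density of the order $(1+\|\omega\|^2)^{-\alpha-d/2}$. Hence $\HH=H^{\alpha+d/2}$, with equivalent norms.

\begin{corollary}\label{cor:matern}
Let $k$ be the Mat\'ern kernel of regularity $\alpha>0$ and let $f_0\in H^\alpha$. Use $m_n\le n$ inducing variables, given by
\begin{itemize}
\item[--] $m_n$ steps of randomly pivoted Cholesky, or
\item[--] the $m_n$ design points that maximise the ELBO, or
\item[--] the $m_n$ leading eigenvectors of $K$.
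\end{itemize}
Then $\Psi$ contracts in $L^2(G)$ at the rate $n^{-\alpha/(d+2\alpha)}$ if and only if $m_n\gtrsim n^{d/(d+2\alpha)}$. If this condition fails, then no choice of $m_n$ inducing variables attains the rate, even in Hellinger distance.
\end{corollary}

\begin{proof}
Lemma \ref{lem:eig} in Appendix \ref{app:eig} gives $\sum_{j>m}\lambda_j\lesssim m^{-2\alpha/d}$, and so $\lambda_j\lesssim j^{-1-2\alpha/d}$. The reverse bound follows from \eqref{eq:trig} with $s=\alpha+d/2$ and the min--max principle. Necessity is then a consequence of Proposition \ref{prop:lower}(a).

Comparison with an integral gives $L_n(t)\le C(tn)^{d/(d+2\alpha)}$ for all $t>0$. In particular $N_n\lesssim W_n^d$. Let $h$ be obtained by cutting off the Fourier transform of an extension of $f_0$ at $\|\omega\|\le W_n$. Then $\|f_0-h\|_{2,G}\lesssim W_n^{-\alpha}$ and $\|h\|_\HH^2\lesssim W_n^d$. By Lemma \ref{lem:post}(b), $R(\Pi_n,f_0)\lesssim\eps_n^2$.

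Let $\beta=(d+\alpha)/(d+2\alpha)<1$. Sobolev embedding and interpolation give, for all $h\in\HH$,
\[
\sup_xh(x)^2\lesssim\|h\|_{H^{(d+\alpha)/2}}^2\lesssim\|h\|_{2,G}^{2(1-\beta)}\|h\|_\HH^{2\beta}\le n^{\beta-1}\big(n\|h\|_{2,G}^2+\|h\|_\HH^2\big).
\]
So \eqref{eq:tau} holds with bounded $\tau_n$.

If $m_n\gtrsim W_n^d$, then $m_n-L_n(t)\to\infty$ for small enough $t$, and Theorem \ref{thm:budget} settles the first two choices. For the third, the inducing variables are $\sum_iv_{ji}f(x_i)$ for the leading eigenvectors $v_j$, and $\eta(\bs x)$ is the $(m_n+1)$th eigenvalue of $K$. By Markov's inequality and \eqref{eq:jensen},
\[
\Prob(\eta(\bs x)>M)\le\frac{L_n(1/M)}{m_n\log2}\lesssim M^{-d/(d+2\alpha)} .
\]
Thus Theorem \ref{thm:main}(b) applies.
\end{proof}

Nieman et al.\ (2022) proved sufficiency for the third choice, in Hellinger distance, for $\alpha>d/2$ and $f_0$ that is in addition $\alpha$-H\"older. They note that computing the eigenvectors costs $O(mn^2)$. The first choice costs $O(nm^2)$ in total.

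\subsection{Squared exponential kernel}

For this prior the concentration function gives rates with extra logarithmic factors. Theorem \ref{thm:points} does not pass through the concentration function, and on the cube these factors can be avoided.

\begin{corollary}\label{cor:se}
Let $\alpha>0$ and $k(x,x')=\exp(-\|x-x'\|^2/b_n^2)$ with $b_n=n^{-1/(d+2\alpha)}\sqrt{\log n}$. The rule $\mathsf D(1/(\sigma^2+1))$ satisfies
\[
\E m\lesssim n^{d/(d+2\alpha)},\qquad\sup_{\|f_0\|_{H^\alpha}\le1}R(\Psi,f_0)\lesssim n^{-2\alpha/(d+2\alpha)} .
\]
For every GP prior, every rule with this risk bound has $\E m\gtrsim n^{d/(d+2\alpha)}$.
\end{corollary}

\begin{proof}
The spectral measure is $\mathcal N(0,2b_n^{-2}I)$, with density a constant times $b_n^de^{-b_n^2\|\omega\|^2/4}$. Apply Lemma \ref{lem:eig} with $p=\lceil CW_n\rceil$ and $C$ large. Since $b_n^2W_n^2=\log n$, this gives $\sum_{j>p^d}\lambda_j\lesssim1/n$. Hence $N_n\le p^d+n\sigma^{-2}\sum_{j>p^d}\lambda_j\lesssim W_n^d$.

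Let $h$ be obtained by cutting off the Fourier transform of an extension of $f_0$ at $\|\omega\|\le cW_n$, where $c^2=8\alpha/(d+2\alpha)$. Uniformly over the unit ball, $\|f_0-h\|_{2,G}\lesssim W_n^{-\alpha}$ and
\[
\|h\|_\HH^2\lesssim b_n^{-d}\int_{\|\omega\|\le cW_n}|\hat f_0(\omega)|^2e^{b_n^2\|\omega\|^2/4}\,d\omega\lesssim b_n^{-d}\max_{0\le u\le c^2W_n^2}\frac{e^{b_n^2u/4}}{(1+u)^\alpha}.
\]
The last function of $u$ is log-convex, so it is maximal at an endpoint. Both endpoint values are bounded, because $n^{c^2/4}=W_n^{2\alpha}$. Thus $\|h\|_\HH^2\lesssim W_n^d$ and $r_n\lesssim\eps_n$. Theorem \ref{thm:points} and Lemma \ref{lem:post}(b) give the upper bounds.

For the lower bound, take the smallest $p\ge1$ with $(2p+1)^d\ge2\E m$. Apply Proposition \ref{prop:lower}(b) to an $L^2(G)$-orthonormal basis of the trigonometric polynomials of degree at most $p$. By \eqref{eq:trig}, the maximal risk over the unit ball is at least a constant times $p^{-2\alpha}\asymp(1+\E m)^{-2\alpha/d}$.
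\end{proof}

Nieman et al.\ (2022) treat this kernel with a Gaussian design in $d=1$. Their Lemma 8 verifies \eqref{eq:con} for sub-Gaussian designs on $\mathbb R^d$. Combined with Theorem \ref{thm:budget}, it gives contraction at the rate of that lemma with inducing points, for all such designs and all $d$.

\subsection{Random series prior}

Let $(\varphi_j)$ be a uniformly bounded orthonormal basis of $L^2(G)$, and let $k(x,x')=\sum_jj^{-1-2\alpha/d}\varphi_j(x)\varphi_j(x')$.

\begin{corollary}
For every $\alpha>0$ and every $f_0=\sum_jf_{0,j}\varphi_j$ with $\sum_jj^{2\alpha/d}f_{0,j}^2<\infty$, the conclusions of Corollary \ref{cor:matern} hold for this kernel.
\end{corollary}

\begin{proof}
The kernel is bounded and $\lambda_j=j^{-1-2\alpha/d}$. Truncating the series of $f_0$ at $j\le W_n^d$ shows that $r_n\lesssim\eps_n$. By Cauchy--Schwarz, every $h\in\HH$ satisfies
\[
h(x)^2\le\sum_j\frac{\lambda_j\varphi_j(x)^2}{\sigma^2+n\lambda_j}\cdot\big(n\|h\|_{2,G}^2+\sigma^2\|h\|_\HH^2\big).
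\]
The sum is at most a constant times $N_n/n\lesssim\eps_n^2$, so \eqref{eq:tau} holds with bounded $\tau_n$. The remaining steps of the proof of Corollary \ref{cor:matern} use only the eigenvalues.
\end{proof}

\section{Conclusion}

For a bounded kernel, inducing points chosen without knowledge of $G$ or $f_0$ reproduce the risk of the true posterior up to a constant, and the effective dimension bounds the order of their expected number. For an arbitrary kernel, the concentration function inequality by itself gives both the rate $\eps_n$ and a sufficient number $3n\eps_n^2$ of inducing points. For randomly pivoted and ELBO-optimal points this answers the question raised by Nieman et al.\ (2022), with the exact order for Mat\'ern and series priors.

Some questions remain. We have not tried to optimise the dependence of the oracle inequality on $\kappa/\sigma$. We do not know whether it holds with a deterministic number of pivots. The hyperparameters of the prior were taken as given, and it would be natural to combine random pivoting with the adaptive procedure of Nieman and Szab\'o (2025).

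\appendix

\section{Comparing the empirical and population norms}\label{app:bernstein}

The following estimate is of a standard type; compare Rudi et al.\ (2015). We use the Bernstein inequality of Hsu et al.\ (2012). Let $X_i$ be independent centred symmetric random matrices with $X_i\preceq bI$, $\|\sum_i\E X_i^2\|\le v$ and $\tr\sum_i\E X_i^2\le vr$. Then, for all $s>0$,
\[
\Prob\Big(\lambda_{\max}\Big(\sum_iX_i\Big)>\sqrt{2vs}+\frac{bs}3\Big)\le\frac{rs}{e^s-s-1}.
\]
The inequality extends to operators on $\HH$ by applying it to their compressions to an increasing sequence of finite-dimensional subspaces with dense union.

\begin{lemma}\label{lem:bernstein}
If \eqref{eq:tau} holds, then $\Prob(nT\preceq2A+\tau_nI)\to1$.
\end{lemma}

\begin{proof}
Let $\xi_i=(nT+\tau_nI)^{-1/2}k_{x_i}$. Condition \eqref{eq:tau} implies $\|\xi_i\|_\HH^2\le\nu:=1/(32\log n)$. The operator $\Gamma=\E\xi_1\otimes\xi_1$ satisfies $n\Gamma\preceq I$ and $\tr\Gamma\le\nu$. For $X_i=\Gamma-\xi_i\otimes\xi_i$ we have $X_i\preceq\nu I$ and $\sum_i\E X_i^2\preceq\nu n\Gamma$. So we may take $b=v=\nu$, $r=n$ and $s=2\log n$. With probability tending to one,
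\[
\lambda_{\max}\Big(\sum_iX_i\Big)\le\frac1{\sqrt8}+\frac1{48}<\frac12 .
\]
This gives $nT-A\preceq\frac12(nT+\tau_nI)$, which is the claim.
\end{proof}

\section{Eigenvalues of stationary kernels}\label{app:eig}

\begin{lemma}\label{lem:eig}
Let $k(x,x')=\int e^{i\langle\omega,x-x'\rangle}\,d\mu(\omega)$ for a finite symmetric measure $\mu$, and let $G$ be any distribution on $[0,1]^d$. For every integer $p\ge1$,
\[
\sum_{j>p^d}\lambda_j\le\mu(\mathbb R^d)e^{-2p}+\mu\Big(\omega:\|\omega\|>\frac{p}{e^2\sqrt d}\Big).
\]
\end{lemma}

\begin{proof}
In the complex space $L^2(G)$, let $\mathcal P$ be the polynomials of total degree less than $p$, so that $\dim\mathcal P\le p^d$. By Ky Fan's inequality, the left side is at most the trace of the covariance operator compressed to $\mathcal P^\perp$. This trace equals $\int\dist(e^{i\langle\omega,\cdot\rangle},\mathcal P)^2\,d\mu(\omega)$. The distance is always at most $1$. By Taylor's theorem it is also at most $(\sqrt d\|\omega\|)^p/p!\le(e\sqrt d\|\omega\|/p)^p$, and this is at most $e^{-p}$ when $\|\omega\|\le p/(e^2\sqrt d)$.
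\end{proof}

\section*{References}
\begingroup\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item A. El Alaoui and M. W. Mahoney (2015). Fast randomized kernel ridge regression with statistical guarantees. \emph{NeurIPS}.
\item F. Bach (2013). Sharp analysis of low-rank kernel matrix approximations. \emph{COLT}.
\item D. R. Burt, C. E. Rasmussen and M. van der Wilk (2020). Convergence of sparse variational inference in Gaussian processes regression. \emph{J. Mach. Learn. Res.} 21.
\item Y. Chen, E. N. Epperly, J. A. Tropp and R. J. Webber (2025). Randomly pivoted Cholesky: practical approximation of a kernel matrix with few entry evaluations. \emph{Comm. Pure Appl. Math.} 78.
\item M. Derezi\'nski, R. Khanna and M. W. Mahoney (2020). Improved guarantees and a multiple-descent curve for column subset selection and the Nystr\"om method. \emph{NeurIPS}.
\item A. Deshpande and S. Vempala (2006). Adaptive sampling and fast low-rank matrix approximation. \emph{APPROX--RANDOM}.
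\item R. Divan and M. A. Gilles (2026). Convergence rates of randomly pivoted methods for low-rank approximation. arXiv:2609.06287.
\item M. Dolbeault, D. Krieg and M. Ullrich (2023). A sharp upper bound for sampling numbers in $L_2$. \emph{Appl. Comput. Harmon. Anal.} 63.
\item E. N. W. Epperly (2026). A new analysis of the randomly pivoted Cholesky algorithm. arXiv:2608.20633.
\item M. Fanuel, J. Schreurs and J. A. K. Suykens (2021). Diversity sampling is an implicit regularization for kernel methods. \emph{SIAM J. Math. Data Sci.} 3. arXiv:2002.08616.
\item D. Hsu, S. M. Kakade and T. Zhang (2012). Tail inequalities for sums of random matrices that depend on the intrinsic dimension. \emph{Electron. Commun. Probab.} 17.
\item C. Li, S. Jegelka and S. Sra (2016). Fast DPP sampling for Nystr\"om with application to kernel methods. \emph{ICML}.
\item A. G. de G. Matthews, J. Hensman, R. Turner and Z. Ghahramani (2016). On sparse variational methods and the Kullback--Leibler divergence between stochastic processes. \emph{AISTATS}.
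\item J. Mourtada and L. Rosasco (2022). An elementary analysis of ridge regression with random design. arXiv:2203.08564.
\item C. Musco and C. Musco (2017). Recursive sampling for the Nystr\"om method. \emph{NeurIPS}.
\item D. Nieman and B. Szab\'o (2025). Adaptive sparse variational approximations for Gaussian process regression. arXiv:2504.03321.
\item D. Nieman, B. Szab\'o and H. van Zanten (2022). Contraction rates for sparse variational approximations in Gaussian process regression. \emph{J. Mach. Learn. Res.} 23. arXiv:2109.10755.
\item D. Nieman, B. Szab\'o and H. van Zanten (2023). Uncertainty quantification for sparse spectral variational approximations in Gaussian process regression. \emph{Electron. J. Stat.} 17. arXiv:2212.11031.
\item K. Ray and B. Szab\'o (2022). Variational Bayes for high-dimensional linear regression with sparse priors. \emph{J. Amer. Statist. Assoc.} 117.
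\item P. Rosa (2025). $L^2$-posterior contraction rates for Gaussian process and random series priors in Bayesian nonparametric regression models. arXiv:2512.20503.
\item A. Rudi, R. Camoriano and L. Rosasco (2015). Less is more: Nystr\"om computational regularization. \emph{NeurIPS}.
\item B. Stankewitz and B. Szab\'o (2024). Contraction rates for conjugate gradient and Lanczos approximate posteriors in Gaussian process regression. Preprint.
\item M. Titsias (2009). Variational learning of inducing variables in sparse Gaussian processes. \emph{AISTATS}.
\item A. W. van der Vaart and J. H. van Zanten (2008). Rates of contraction of posterior distributions based on Gaussian process priors. \emph{Ann. Statist.} 36.
\end{list}
\endgroup

\end{document}
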